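# Ultimate limits of imperfect photon detection in quantum illumination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Most quantum illumination receivers are assembled from Gaussian elements and photon counters, and detector imperfections have so far been assessed one layout at a time. We bound the performance of all such receivers, allowing unlimited squeezing, ancillas, feed-forward and counters. The bound depends on the counters only through the ratio $\nu$ of their thermal dark-count photon number to their efficiency $\eta$. For $\nu\le1/2$, the quantum advantage in the error exponent is at most $4/[1+2\sqrt{\nu(1-\nu)}]$, which falls from 6 dB to 3 dB. For $\nu\ge1/2$, counters are asymptotically useless. In Neyman–Pearson detection, one number-resolving counter comes within a factor $\eta(1-2\nu)$ of the corresponding bound. Inefficiency alone imposes no limit: the full 6 dB can be approached if and only if $\nu\to0$, for any efficiency and any photon number resolution.

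## I. Introduction

Quantum illumination (QI) detects a weakly reflecting target in bright noise by transmitting one half of an entangled state and retaining the other [1,2]. An ideal joint measurement gives a quantum advantage (QA) of up to 6 dB in the error exponent [2,3]. If the false-alarm probability is constrained instead, the QA in the miss exponent diverges as the signal is dimmed [4]. Receivers that measure one mode pair at a time are limited to 3 dB [5]. Among them are the parametric mixer (PM) [6], which has been realized at microwave frequencies [7], and the hetero-homodyne receiver [8]. The full advantage requires collective processing, such as sum-frequency generation [9] or correlation-to-displacement conversion followed by photon counting [10].

Kronowetter *et al.* [11] analyzed the PM receiver with imperfect counters. They found that dark counts quickly destroy its QA and that it needs an efficiency above roughly 0.6. Angeletti *et al.* [12] studied the conversion receiver with loss and noise. Both works fix the layout, and so leave open whether a better circuit could undo the imperfections. The general restrictions known to us concern single-copy measurements [5,13] or Gaussian measurements [14,15]. Neither class contains collective receivers with counters.

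In this work, we treat every adaptive receiver made of Gaussian operations and the counters of Ref. [11]. We show that each has an exact counterpart acting on a noisier input state, which yields closed-form limits on both error exponents. We then show that these limits are attained without dark counts, are asymptotically attained with strong dark counts, and are nearly attained in Neyman–Pearson detection with efficient number-resolving counters. For the two sets of detector parameters examined in Ref. [11], this determines the optimal Neyman–Pearson QA at high resolution to within 0.7 dB.

## II. Quantum illumination protocol

The source emits $M$ two-mode squeezed vacuum states with $N_S>0$ photons per mode. The background has $N_B>0$ photons per mode, and the round-trip transmissivity is $\kappa$. Under hypothesis $H_0$ (target absent) or $H_1$ (target present), each return–idler pair is in a zero-mean Gaussian state $\rho_j$, $j=0,1$, with

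$$
\langle\hat a_R^\dagger\hat a_R\rangle=N_B+j\kappa N_S,\qquad
\langle\hat a_I^\dagger\hat a_I\rangle=N_S,\qquad
\langle\hat a_R\hat a_I\rangle=j\sqrt\kappa\,C_q ,
\tag{1}
$$

where $C_q=\sqrt{N_S(N_S+1)}$. We collect the quadratures in a vector $\hat{\mathbf r}$, with vacuum variance $1/2$, and write $\chi_\rho(\xi)=\mathrm{Tr}\,\rho\,e^{i\xi\cdot\hat{\mathbf r}}$.

We adopt the counter model of Ref. [11]. A counter with efficiency $0<\eta\le1$ and dark count probability $P_{dc}$ attenuates its input and adds $n_d=P_{dc}/(1-P_{dc})$ thermal photons:

$$
\chi(\xi)\mapsto\chi(\sqrt\eta\,\xi)\,e^{-(1-\eta+2n_d)|\xi|^2/4}.
\tag{2}
$$

It then measures the photon number $n$, reports $\min(n,K)$, and absorbs the mode. The resolution is $1\le K\le\infty$. The decisive parameter is

$$
\nu=n_d/\eta .
\tag{3}
$$

A *receiver* is a finite sequence of the following steps: adding a vacuum mode, applying a multimode Gaussian unitary, homodyning a mode, discarding a mode, and sending a mode to a counter. Each step may depend on all earlier outcomes and on random numbers. This class includes heterodyning, amplification, correlated photon counting, and non-Gaussian ancillas heralded by the counters. If several counters or detection windows are available, $\nu$ denotes the smallest of their ratios.

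Let $R$ be the largest exponent with which receivers can make the mean error probability decay in $M$, for equal priors. Let $E$ be the largest exponent of the miss probability $P_m$ when the false-alarm probability $P_f$ tends to zero. The ideal coherent-state radar has [2,4]

$$
R_C=\kappa N_S\big(\sqrt{N_B+1}-\sqrt{N_B}\big)^2,\qquad E_C=\kappa N_S\ln(1+1/N_B).
$$

We define the QAs $A_{\rm sym}=R/R_C$ and $A_{\rm NP}=E/E_C$ in the usual regime, taking $\kappa\to0$ and then $N_B\to\infty$. Upper bounds refer to upper limits and lower bounds to lower limits.

## III. Results and Discussion

### A. Moving dark counts to the input

Fix $h$ with $0<h\le1$ and $h\ge1-2\nu$. Our starting point is the following exact statement.

*For every receiver there is a quantum measurement whose outcome distribution on the Gaussian state with mean $\mathbf d/\sqrt h$ and covariance matrix $\mathbf V/h$ equals the receiver's outcome distribution on the Gaussian state $(\mathbf d,\mathbf V)$, for all $(\mathbf d,\mathbf V)$.*

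The rescaled state is physical because $\mathbf V/h\ge\mathbf V$. The rescaling amounts to reducing Planck's constant by the factor $h$. The observation that one phase-space function can be a valid state for several values of $\hbar$ goes back to Narcowich [16]; see also Ref. [17]. At $\nu\ge1/2$, the statement reflects the known positivity of the Wigner functions of very noisy detectors [18,19]. The new information lies in the range $\nu<1/2$.

Call a state $\sigma$ the *image* of $\rho$ if $\chi_\sigma(\xi)=\chi_\rho(\xi/\sqrt h)$. We construct a twin circuit step by step. We show that each step has the same outcome distribution in both circuits, and that the twin's conditional state remains the image of the receiver's.

**Ancillas and discarding.** The image of the vacuum is the thermal state of variance $1/(2h)\ge1/2$, which the twin adds instead. Discarding a mode sets its components of $\xi$ to zero and preserves the relation.

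**Gaussian unitaries.** The map $\hat{\mathbf r}\mapsto S\hat{\mathbf r}+\mathbf d$ sends $\chi(\xi)$ to $\chi(S^T\xi)e^{i\xi\cdot\mathbf d}$. The twin uses the same $S$ and the displacement $\mathbf d/\sqrt h$.

**Homodyning.** The twin measures $\hat x$ and reports $\sqrt h\,x$. Let $\rho_B$ and $\sigma_B$ be the unnormalized states of the other modes when the reported value lies in a Borel set $B$. For fixed $\xi'$, the measures $B\mapsto\chi_{\sigma_B}(\xi')$ and $B\mapsto\chi_{\rho_B}(\xi'/\sqrt h)$ have the Fourier transforms

$$
\chi_\sigma\big((\sqrt h\,t,0),\xi'\big)\quad\text{and}\quad\chi_\rho\big((t,0),\xi'/\sqrt h\big).
$$

These agree, so the measures agree. Setting $\xi'=0$ gives equal outcome distributions. A countable dense set of $\xi'$ and continuity give the image relation for almost every outcome.

**Counting.** The twin uses a counter with the same $K$ and

$$
\tilde\eta=\eta h,\qquad \tilde n_d=n_d-\eta(1-h)/2 .
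\tag{4}
$$

This counter is physical because $h\ge1-2\nu$ means $\tilde n_d\ge0$. Moreover, $1-\tilde\eta+2\tilde n_d=1-\eta+2n_d$. Let $\rho'$ and $\sigma'$ be the states after the respective channels (2). With $\xi$ referring to the detected mode and $\xi'$ to the rest,

$$
\chi_{\sigma'}(\xi,\xi')
=\chi_\rho\big(\sqrt\eta\,\xi,\xi'/\sqrt h\big)\,e^{-(1-\eta+2n_d)|\xi|^2/4}
=\chi_{\rho'}\big(\xi,\xi'/\sqrt h\big).
\tag{5}
$$

The rescaling has disappeared from the detected mode. Characteristic functions determine trace-class operators, so

$$
\mathrm{Tr}_{\rm rest}\big[\sigma'e^{i\xi'\cdot\hat{\mathbf r}}\big]
=\mathrm{Tr}_{\rm rest}\big[\rho'e^{i\xi'\cdot\hat{\mathbf r}/\sqrt h}\big].
$$

Taking the trace against the projector of any counting outcome shows that the outcome probabilities agree and that the conditional states are again images.

The two circuits therefore generate identically distributed records and can use the same feed-forward rules. Induction over the steps proves the statement. For $\nu<1/2$ and $h=1-2\nu$, the twin's counters have efficiency $\eta-2n_d$ and no dark counts.

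### B. Limits on the error exponents

Write $h=1-2\mu$, with $0\le\mu\le\nu$ and $\mu<1/2$, and let $\sigma_j$ be the image of $\rho_j$. By Sec. III A, every pair $(P_f,P_m)$ that a receiver achieves on $\rho_j^{\otimes M}$ is achieved by some measurement on $\sigma_j^{\otimes M}$. This holds for all $M$ and $\kappa$.

With $Q_s=\mathrm{Tr}\,\sigma_0^s\sigma_1^{1-s}$ and the relative entropy $D$, we obtain

$$
R\le\sup_{0<s<1}(-\ln Q_s),\qquad
E\le D(\sigma_0\|\sigma_1)=\lim_{s\to1}\frac{-\ln Q_s}{1-s}.
\tag{6}
$$

The first inequality is the converse part of the quantum Chernoff theorem [20], which also holds for bosonic states [21]. The second follows from data processing, $MD(\sigma_0\|\sigma_1)\ge(1-P_f)\ln(1/P_m)-\ln2$.

The rescaling replaces a mean photon number $n$ by $(n+\mu)/h$. Hence $\sigma_0$ is a product of thermal states $(1-q_i)q_i^{\hat n_i}$ with

$$
q_1=\frac{N_B+\mu}{N_B+1-\mu},\qquad q_2=\frac{N_S+\mu}{N_S+1-\mu}.
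$$

The state $\sigma_1$ is a thermal product with parameters $q_1',q_2'$, transformed by a two-mode squeezer $\hat S(\zeta)$. With $T=N_B+N_S+1+\kappa N_S$, the squeezing obeys $\tanh2\zeta=2\sqrt\kappa\,C_q/T$, and the symplectic eigenvalues are

$$
\frac{\sqrt{T^2-4\kappa C_q^2}\pm(N_B+\kappa N_S-N_S)}{2h}.
$$

Thus $q_i'$ and $\sinh^2\zeta$ are smooth in $\kappa$, with

$$
q_i'=q_i+O(\kappa),\qquad \sinh^2\zeta=\frac{\kappa C_q^2}{(N_B+N_S+1)^2}+O(\kappa^2).
\tag{7}
$$

For $0<x<1$, the operator $(1-x)x^{\hat n}$ is a thermal state of variance $w_x=(1+x)/[2(1-x)]$. Two zero-mean Gaussian states have overlap $\det(\mathbf V+\mathbf V')^{-1/2}$. For a thermal product $(x_1,x_2)$ and a squeezed thermal product $(y_1,y_2)$,

$$
\sqrt{\det(\mathbf V+\mathbf V')}=(w_{x_1}+w_{y_1})(w_{x_2}+w_{y_2})+\sinh^2\!\zeta\,(w_{x_1}+w_{x_2})(w_{y_1}+w_{y_2}).
$$

We use $w_x+w_y=(1-xy)/[(1-x)(1-y)]$ and set $x_i=q_i^s$, $y_i=q_i'^{\,1-s}$. This gives, exactly,

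$$
Q_s=\frac{\prod_{i}(1-q_i)^s(1-q_i')^{1-s}}{(1-x_1y_1)(1-x_2y_2)+\sinh^2\!\zeta\,(1-x_1x_2)(1-y_1y_2)} .
\tag{8}
$$

At $\zeta=0$ and $q_i'=q_i$, this expression equals one and its derivatives with respect to $q_i'$ vanish. Only the term in $\sinh^2\zeta$ therefore contributes at first order in $\kappa$. Define

$$
u=(N_B+1-\mu)(N_S+1-\mu),\qquad v=(N_B+\mu)(N_S+\mu).
\tag{9}
$$

Then $q_1q_2=v/u$, $(1-q_1)(1-q_2)=h^2/u$ and $u-v=h(N_B+N_S+1)$. Equations (7) and (8) yield

$$
-\ln Q_s=\kappa C_q^2\,\frac{(u^s-v^s)(u^{1-s}-v^{1-s})}{(u-v)^2}+O(\kappa^2).
\tag{10}
$$

Since Eq. (8) is smooth in $(s,\kappa)$, the remainder and its $s$-derivative are $O(\kappa^2)$ uniformly on $0\le s\le1$. The numerator in Eq. (10) equals $u+v-u^sv^{1-s}-u^{1-s}v^s$, which is largest at $s=1/2$. For $\nu<1/2$ we choose $\mu=\nu$ and arrive at our main result:

$$
\boxed{\;R\le\frac{\kappa C_q^2}{(\sqrt u+\sqrt v)^2}+O(\kappa^2),\qquad
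E\le\kappa C_q^2\,\frac{\ln(u/v)}{u-v}+O(\kappa^2).\;}
\tag{11}
$$

Dividing by the classical exponents and letting $N_B\to\infty$ gives

$$
A_{\rm sym}\le\frac{4(N_S+1)}{\big(\sqrt{N_S+1-\nu}+\sqrt{N_S+\nu}\big)^2}\le\frac{4}{1+2\sqrt{\nu(1-\nu)}},
\tag{12}
$$

$$
A_{\rm NP}\le\frac{N_S+1}{1-2\nu}\,\ln\frac{N_S+1-\nu}{N_S+\nu}\le\frac{\ln(1/\nu-1)}{1-2\nu}.
\tag{13}
$$

The second inequality in each line holds because $(N_S+1-\nu)/(N_S+1)$ and $(N_S+\nu)/(N_S+1)$ both increase with $N_S$. For Eq. (13), we also use that the logarithmic mean increases in both arguments.

For $\nu\ge1/2$, every $\mu<1/2$ is admissible. Letting $\mu\to1/2$ after $\kappa\to0$ gives

$$
A_{\rm sym},\,A_{\rm NP}\le\frac{2(N_S+1)}{2N_S+1}.
\tag{14}
$$

The square root in Eq. (12) makes even rare dark counts costly. A QA of 5 dB is impossible for $\nu>0.018$, whatever the circuit and the brightness. Equation (13) shows that any $\nu>0$ removes the divergence of the Neyman–Pearson advantage found in Ref. [4].

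### C. Attainable receiver performance

Our receivers begin with the conversion module of Ref. [10]. We heterodyne $L$ return modes and obtain independent complex Gaussian outcomes $\alpha_k$ with $\langle|\alpha_k|^2\rangle=N_B+1+j\kappa N_S$. Under $H_1$, idler $k$ is left in a displaced thermal state with amplitude $g\alpha_k^*$ and $N_S'$ thermal photons, where

$$
g=\frac{\sqrt\kappa\,C_q}{N_B+1+\kappa N_S},\qquad N_S'=N_S-\sqrt\kappa\,C_q\,g .
$$

An interferometer selects the mode $\sum_k\alpha_k\hat a_{I,k}/\|\alpha\|$, which we displace by $-g\|\alpha\|$. Under $H_1$, this mode is thermal with $N_S'$ photons. Under $H_0$, it has $N_S$ thermal photons and amplitude $-g\|\alpha\|$.

Fix $\beta>0$ and use blocks of length $L=\lceil\beta^2(N_B+1)/(\kappa C_q^2)\rceil$. As $\kappa\to0$, we have $g\|\alpha\|\to\beta$ in probability. The block outputs then converge in trace norm to thermal states with $N_S$ photons and amplitudes $-\beta$ and $0$.

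Suppose an available measurement has outcome distributions $p_0,p_1$ on these two limiting states. We repeat it on all blocks and apply the classical Chernoff and Stein theorems. The Chernoff information $\mathcal C$ and the relative entropy are lower semicontinuous, so

$$
A_{\rm sym}\ge\frac{4(N_S+1)}{\beta^2}\,\mathcal C(p_0,p_1),\qquad
A_{\rm NP}\ge\frac{N_S+1}{\beta^2}\,D(p_0\|p_1).
\tag{15}
$$

Homodyning gives $D=4\mathcal C=2\beta^2/(2N_S+1)$, the hetero-homodyne performance [8]. This equals the right side of Eq. (14). For $\nu\ge1/2$, that receiver is therefore optimal under both criteria, and no arrangement of counters improves on it.

#### 1. Finite dark count probabilities

Let $K=\infty$ and $L=M$. We send the converted mode to one counter and declare the target absent if at least $k$ photons are registered. This type of receiver was proposed in Refs. [10,12]. Equation (13) lets us compare it with all others.

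Under $H_1$, the count is geometric with mean $N'=\eta N_S'+n_d$, so

$$
P_m=\left(\frac{N'}{N'+1}\right)^k .
\tag{16}
$$

Put $N=\eta(N_S+\nu)$. Under $H_0$, the count has conditional mean $N+\eta g^2\|\alpha\|^2$ and conditional variance $N(N+1)+(2N+1)\eta g^2\|\alpha\|^2$. The count divided by $M$ thus converges in probability to $\eta g^2(N_B+1)$.

For any $0<\delta<1$, the threshold $k=\lceil(1-\delta)M\eta g^2(N_B+1)\rceil$ consequently gives $P_f\to0$. It follows that $E\ge\eta g^2(N_B+1)\ln(1+1/N')$, and hence

$$
A_{\rm NP}\ge\eta(N_S+1)\ln\!\left[1+\frac1{\eta(N_S+\nu)}\right].
\tag{17}
$$

The logarithm in Eq. (17) is at least as large as the first logarithm in Eq. (13). For $\nu<1/2$ and every $N_S$, one counter therefore achieves at least the fraction

$$
\eta(1-2\nu)=\eta-2n_d
\tag{18}
$$

of the best Neyman–Pearson QA available to any receiver.

For comparison, consider the PM receiver with gain $G=1+y/N_B$, counting only its weakly populated output. To leading order, the count is geometric with mean $m=N+\eta y$, and the target shifts this mean by $\Delta=2\eta C_q\sqrt{\kappa y/N_B}$. Then $D=4\mathcal C=\Delta^2/[2m(m+1)]$. The optimum $\eta y=\sqrt{N(N+1)}$ gives, under both criteria,

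$$
A_{\rm PM}=\frac{2\eta(N_S+1)}{\big(\sqrt N+\sqrt{N+1}\big)^2}.
\tag{19}
$$

**Table I.** QA in dB, evaluated from the closed formulas for $N_S=0.01$ and $K=\infty$. The last two rows use the values that Ref. [11] takes from the detectors of Refs. [22,23]. Hetero-homodyning gives 2.97 dB.

| $\eta$ | $P_{dc}$ | $\nu$ | PM, Eq. (19) | $A_{\rm sym}$ limit, Eq. (12) | $A_{\rm NP}$ achieved, Eq. (17) | $A_{\rm NP}$ limit, Eq. (13) |
|---|---|---|---|---|---|---|
| 1 | 0 | 0 | 2.19 | 5.20 | 6.69 | 6.69 |
| 0.93 | 0.03 | 0.033 | 1.01 | 4.51 | 4.85 | 5.28 |
| 0.84 | 0.014 | 0.017 | 1.00 | 4.77 | 5.10 | 5.77 |

For these two parameter sets, the counting receiver exceeds the PM receiver by about 4 dB in Neyman–Pearson detection. No additional Gaussian optics or counters can gain more than another 0.43 dB and 0.67 dB, respectively.

#### 2. Finite detection resolution

Equation (16) requires only $K\ge k$. For fixed $K$ and $M\to\infty$, we use blocks with $\eta\beta^2=(1+\delta)K$ and record whether the counter saturates. This happens with probability $[N/(N+1)]^K$ under $H_1$, and with a probability $P_K$ under $H_0$ that tends to one as $K\to\infty$. Therefore

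$$
D(p_0\|p_1)\ge P_K\,K\ln(1+1/N)-\ln2,
$$

and Eq. (15) recovers Eq. (17) as $K\to\infty$ and $\delta\to0$. The achieved values in Table I thus presuppose a higher resolution than the detectors of Refs. [22,23] offer. The limits hold for every $K$.

#### 3. Finite detection efficiencies

Equation (11) contains neither $\eta$ nor $K$ separately. The following statement shows that, as $\nu\to0$, this is not a weakness of the bound.

*Given two states of finitely many modes, a projector $\hat P$ and $\epsilon>0$, there is $\nu_0>0$ with the following property. For every counter with $\nu\le\nu_0$, whatever its $\eta$ and $K$, some receiver reproduces the outcome probabilities of $\{\hat P,1-\hat P\}$ on both states to within $\epsilon$.*

The construction combines known ideas: heralded state engineering [24], gate teleportation [25] and continuous-variable universality [26]. We give the argument to establish the uniformity in $\eta$.

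**Single photons.** With $\eta'=\eta/(1+n_d)$, the probability of at least one count on the Fock state $|n\rangle$ is

$$
1-(1-P_{dc})(1-\eta')^n=\eta'\pi_n .
$$

Here $\pi_0=\nu$, $\pi_1=\nu+1-P_{dc}\ge1$ and $\pi_n\le\nu+n$. A count on one mode of $\sum_n\lambda^n|n,n\rangle$ therefore heralds $|1\rangle$ with infidelity at most

$$
\nu/\lambda^2+\sum_{n\ge2}(\nu+n)\lambda^{2n-2}.
\tag{20}
$$

This is as small as desired once $\lambda$, and then $\nu$, are small. The efficiency affects only the number of attempts needed, and the input modes are untouched during these attempts.

**Pure ancillas.** Every finite Fock superposition is proportional to $\prod_l(\hat a^\dagger-z_l)|0\rangle$. Mixing a mode with $|1\rangle$ at a beam splitter of amplitude transmissivity $t$, and projecting the second output on the vacuum, applies an operator proportional to $\hat a^\dagger t^{\hat n}$. Conjugating by a displacement and letting $t\to1$ produces each factor $\hat a^\dagger-z_l$.

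The vacuum projection is approximated by accepting heterodyne outcomes in a small disk. Once $t$ and the disk are fixed, the success probability is positive and the output depends continuously on the heralded photons. By repeating until success, with a sufficiently large cap on the number of attempts, we can prepare any pure single-mode state to any accuracy for small enough $\nu$.

**Unitaries.** Let $\mathcal U$ be the set of unitaries that Gaussian circuits with feed-forward and finitely many pure single-mode ancillas can approximate, in trace norm, on any finite set of states. It is closed under products and under strong limits that are unitary.

We first show by induction on the degree that $e^{if(\hat x)}\in\mathcal U$ for every real polynomial $f$. Degree one is Gaussian. Otherwise, take an ancilla with wave function $e^{if(y)}\varphi(y)$, where $\varphi>0$ and $\varphi^2$ is a normal density of variance $W$. Apply $y\mapsto y-x$ and homodyne $y$. The outcome $m$ applies the operator $e^{if(\hat x+m)}\varphi(\hat x+m)$.

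After the correction $e^{i[f(\hat x)-f(\hat x+m)]}$, the average operation is $e^{if(\hat x)}$ followed by a random momentum kick of variance $1/(4W)$. The kick disappears as $W\to\infty$. The correction is strongly continuous in $m$, so by dominated convergence finitely many values of $m$ suffice. Each correction has lower degree, which completes the induction.

Polynomials approximate the cosine locally uniformly, and any quadrature can be rotated into $\hat x$. Hence $\mathcal U$ contains $\exp[ic\cos(\xi\cdot\hat{\mathbf r}+\theta)]$ for all real $c,\xi,\theta$. By the Trotter formula for bounded operators, it contains $e^{i\hat H}$ for every self-adjoint $\hat H$ in the linear span of the displacement operators.

This span is an irreducible $*$-algebra. By Kaplansky's density theorem [27], every bounded self-adjoint operator is the strong limit of a bounded sequence of such $\hat H$. Thus $\mathcal U$ contains all unitaries.

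To measure $\hat P$, we displace a vacuum meter by a large positive or negative amount conditioned on $\hat P$, and homodyne it. We first fix an ancilla-assisted circuit with error $\epsilon/2$. We then choose $\nu_0$ so that its finitely many ancillas contribute at most $\epsilon/2$. This proves the statement.

Two consequences follow. First, for $\nu=0$ and any $\eta>0$, on-off detectors approach the Helstrom error probability for every $M$. The achievability parts of the quantum Chernoff and Stein theorems [28,4] then turn Eq. (11) into equalities.

Second, take $\beta=1$ and $\hat P=|0\rangle\langle0|$ in Eq. (15). As $N_S\to0$ and $\nu\to0$, we can make $p_0\to(e^{-1},1-e^{-1})$ and $p_1\to(1,0)$. This limiting pair has $\mathcal C=1$ and $D=\infty$. Together with Eqs. (12)–(14), we conclude that

$$
A_{\rm sym}\to4\iff A_{\rm NP}\to\infty\iff N_S+\nu\to0,
\tag{21}
$$

regardless of how $\eta$ and $K$ vary. The efficiency threshold of the PM receiver [11] is thus a property of that layout.

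## IV. Conclusion

We have bounded the error exponents of all QI receivers composed of Gaussian operations, feed-forward and imperfect photon counters. The limits depend on the counters only through $\nu=n_d/\eta$. They give the exact optimal QA for $\nu=0$ and for $\nu\ge1/2$, and they determine the optimal Neyman–Pearson QA with number-resolving counters to within the factor $\eta-2n_d$. In principle, circuit complexity can compensate for low efficiency and low resolution, but it cannot compensate for dark counts.

We have not determined the exact symmetric optimum for $0<\nu<1/2$. For the two noisy detectors in Table I, it lies between 2.97 dB and the listed limit. The construction of Sec. III C 3 is an existence proof, and we make no claim that it is economical.

The bounds assume the thermal dark-count model of Eq. (2) and counters that absorb the detected mode. They do not cover repeated nondemolition measurements of the same photon, deterministic non-Gaussian interactions such as sum-frequency generation, or number-resolving detectors with other dark-count statistics. With a two-mode squeezed source, exceeding Eq. (11) requires a resource outside the class considered here.
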